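\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\gC}{\mathfrak{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ac}{\alpha_{\rm c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{{\rm Tr}_{\C^4}}
\DeclareMathOperator{\tr}{tr}

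\begin{document}

\title[The Bogoliubov-Dirac-Fock evolution at arbitrary coupling]
{Global existence and the sharp threshold for unbounded pair creation in the Bogoliubov-Dirac-Fock evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the time-dependent Bogoliubov-Dirac-Fock equation with an ultraviolet cut-off $\Lambda$, a mean-field model for relativistic electrons and the Dirac sea. Hainzl, Lewin and Sparber proved that its solutions are global for coupling constants $0\leq\alpha<4/\pi$. We show that they are global for every real $\alpha$. For each $\Lambda$ we then determine exactly for which $\alpha\geq0$ all solutions stay bounded. The threshold $\ac(\Lambda)$ is given by the best constant in Kato's inequality with cut-off, and it decreases to $4/\pi$ as $\Lambda\to\infty$. Below it, the number of particles is bounded in time. At the threshold it grows at most quadratically, and this rate is optimal. Above it, it grows exponentially for a dense set of initial data.
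\end{abstract}

\maketitle

\section{Introduction}\label{s1}

In Dirac's theory of the positron \cite{D}, the empty state is the one in which all negative energy levels of the operator
$$D^0=-i\sum_{k=1}^3\alpha_k\partial_{x_k}+\beta$$
are occupied. Here $\alpha_1,\alpha_2,\alpha_3,\beta$ are anticommuting Hermitian $4\times4$ matrices with square one. The density matrix of this state is $P^0=\chi_{(-\infty,0)}(D^0)$. In the Bogoliubov-Dirac-Fock (BDF) model of Chaix and Iracane \cite{CI}, a general state is another orthogonal projector $P=P^0+Q$, with $Q$ Hilbert-Schmidt. It evolves according to
\begin{equation}\label{intro}
i\frac{d}{dt}P=[D_Q,P],\qquad D_Q=D^0+\alpha(\rho_Q-n)\ast\frac1{|\cdot|}-\alpha\frac{Q(x,y)}{|x-y|},
\end{equation}
where $\rho_Q$ is the charge density of $Q$, $n$ is an external density and $\alpha$ is the coupling constant. Momenta are restricted to a ball of radius $\Lambda$. The quantity $\tr Q^2$ is the expected number of electrons plus the expected number of positrons.

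Building on the variational theory of \cite{HLS1,HLS2}, Hainzl, Lewin and Sparber \cite{HLSp} proved that \eqref{intro} has global solutions when $0\leq\alpha<4/\pi$. In that range Kato's inequality makes the conserved energy coercive \cite{BBHS}, so that $\tr Q(t)^2$ is bounded. Their theorem has been extended to moving classical nuclei by Morellini \cite{Mo}, and to a model of graphene by Borrelli and Morellini \cite{BM}. Danesi, de Suzzoni and Morellini \cite{DSM} recently obtained small data scattering for a massless equation without exchange term. To our knowledge, all global results for \eqref{intro} with the exchange term restrict the size of $\alpha$.

There is a reason for this restriction. When $\alpha>4/\pi$ the free vacuum is energetically unstable in the absence of a cut-off, as was found by Chaix, Iracane and Lions \cite{CIL} and proved in sharp form by Hundertmark, R\"ohrl and Siedentop \cite{HRS}. These are static statements. They do not say whether solutions blow up, grow, or remain bounded, since a critical point of a Hamiltonian can be dynamically stable without being a minimum.

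Our purpose is to settle this question, for every value of the cut-off. We first show that blow-up never occurs. We then exhibit a number $\ac(\Lambda)>4/\pi$ such that, for $\alpha\geq0$, all solutions are bounded \emph{if and only if} $\alpha<\ac(\Lambda)$. Since the charge is conserved, the growth that takes place for $\alpha\geq\ac(\Lambda)$ is an unlimited creation of electron-positron pairs. It needs no external field.

Global existence has a short proof, and most of our work goes into the instability. The linearization of \eqref{intro} at $P^0$ is a Salpeter equation. Such equations have the structure of the random phase approximation, in which stability is governed by two self-adjoint operators. This goes back to Thouless \cite{Tho}, and it was used to study the Salpeter equation at zero total momentum in \cite{PJP}. A growing mode appears when one of the two operators is positive and the other is not. Our main new ingredient is a strict inequality between the couplings at which they lose positivity. It holds for \emph{every} total momentum, and this is what allows us to reach every $\alpha>\ac(\Lambda)$.

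\medskip

Section \ref{s2} contains the definitions and the two theorems, which are proved in Sections \ref{s3} and \ref{s4} respectively.

\section{Definitions and main results}\label{s2}

We use the setting of \cite{HLSp}. Let $\cP_\Lambda$ be the orthogonal projector of $L^2(\R^3,\C^4)$ onto
$$\gH_\Lambda=\{f\ |\ \operatorname{supp}\hat f\subset B(0,\Lambda)\}.$$
All operators act on $\gH_\Lambda$. The norm of the Schatten class $\gS_q$ is written $\|\cdot\|_q$, and $\|\cdot\|_\infty$ is the operator norm. In Fourier space,
$$D^0(p)=E(p)\omega(p),\qquad E(p)=\sqrt{1+|p|^2},\qquad P^0(p)=\tfrac12(1-\omega(p)).$$
We write $X^{--}=P^0XP^0$, $X^{+-}=(1-P^0)XP^0$, and so on, and we call $X$ \emph{off-diagonal} if $X^{++}=X^{--}=0$. When $X^{++}$ and $X^{--}$ are trace-class, $\tr_{P^0}X=\tr X^{++}+\tr X^{--}$ is the $P^0$-trace of \cite{HLS1}.

An operator $X\in\gS_2$ is described by its \emph{fibers}
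\begin{equation}\label{fibers}
X_k(p)=\hat X(p+k/2,p-k/2),\qquad p\in\Omega_k:=\{p\ |\ |p\pm k/2|<\Lambda\},
\end{equation}
which we extend by zero to $B(0,\Lambda)$. Its density is defined by
$$\widehat{\rho_X}(k)=(2\pi)^{-3/2}\int\Tr X_k(p)\,dp.$$
The Coulomb space $\cC$ is the Hilbert space of densities with finite norm $\|\rho\|_\cC=D(\rho,\rho)^{1/2}$, where $D(f,g)=4\pi\int\overline{\hat f(k)}\hat g(k)|k|^{-2}dk$. We put
$$\varphi_\rho=\cP_\Lambda\Big(\rho\ast\frac1{|\cdot|}\Big)\cP_\Lambda,\qquad R_X=\cP_\Lambda\frac{X(x,y)}{|x-y|}\cP_\Lambda,$$
and, for a fixed real density $n\in\cC$,
$$V_Q=\alpha(\varphi_{\rho_Q-n}-R_Q),\qquad D_Q=D^0+V_Q.$$

The phase space is
$$\cM_\Lambda=\{Q\in\gS_2\ |\ P^0+Q\text{ is an orthogonal projector}\},$$
which is complete for the Hilbert-Schmidt distance. It is contained in the space $\cH_\Lambda=\{Q\in\gS_2\ |\ \rho_Q\in\cC\}$ of \cite{HLSp}, and it inherits the same topology from it; see Lemma \ref{estimates} and \eqref{equiv} below. The Cauchy problem for \eqref{intro} reads
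\begin{equation}\label{cauchy}
\left\{\begin{aligned}
i\frac{d}{dt}Q&=F(Q):=[D_Q,Q]+[V_Q,P^0],\\
Q(0)&=Q_I\in\cM_\Lambda.
\end{aligned}\right.
\end{equation}
The charge of a state is $\tr_{P^0}Q$, and its BDF energy is
$$\cE(Q)=\tr_{P^0}(D^0Q)-\alpha D(\rho_Q,n)+\frac\alpha2D(\rho_Q,\rho_Q)-\frac\alpha2\iint\frac{|Q(x,y)|^2}{|x-y|}\,dx\,dy.$$
It is convenient to set $\cF(Q)=\cE(Q)+\frac\alpha2D(n,n)$. Throughout, $C$ denotes constants that depend only on $\alpha$ and $\Lambda$.

Our first result removes the restriction on the coupling constant.

\begin{theorem}\label{t1}
Let $\Lambda>0$, $\alpha\in\R$ and $n\in\cC$. For every $Q_I\in\cM_\Lambda$, problem \eqref{cauchy} has a unique global solution $Q\in C^1(\R,\cH_\Lambda)$ with values in $\cM_\Lambda$. The map $Q_I\mapsto Q(t)$ is continuous, and for all $t\in\R$ we have
$$\tr_{P^0}Q(t)=\tr_{P^0}Q_I,\qquad\cE(Q(t))=\cE(Q_I),$$
\begin{equation}\label{expbound}
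\|Q(t)\|_2^2\leq\big(\|Q_I\|_2^2+|\cF(Q_I)|\big)e^{C|t|}.
\end{equation}
\end{theorem}

To describe the behavior for large times, we define the critical coupling by
\begin{equation}\label{defac}
\frac2{\ac(\Lambda)}=\sup_{f\in\gH_\Lambda\setminus\{0\}}\frac{\langle f,|x|^{-1}f\rangle}{\langle f,|D^0|f\rangle}.
\end{equation}
A constant of the same type appears for graphene in \cite{HLSp2,BM}. Recall Kato's inequality $|x|^{-1}\leq\frac\pi2|\nabla|$, in which the constant is optimal \cite{He}. On $\gH_\Lambda$ we have $|\nabla|\leq(\Lambda/E(\Lambda))|D^0|$. This gives the first assertion below, and optimality together with scaling gives the second:
\begin{equation}\label{aclim}
\ac(\Lambda)\geq\frac4\pi\sqrt{1+\Lambda^{-2}},\qquad\ac(\Lambda)\searrow\frac4\pi\quad\text{as }\Lambda\to\infty.
\end{equation}

\begin{theorem}\label{t2}
Let $\Lambda>0$, $n\in\cC$ and $\ac=\ac(\Lambda)$.
\begin{itemize}
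\item[(i)] If $0\leq\alpha<\ac$, every solution satisfies
$$\|Q(t)\|_2^2\leq(1-\alpha/\ac)^{-1}\cF(Q_I).$$
\item[(ii)] If $\alpha=\ac$, then $\cF\geq0$ on $\cM_\Lambda$ and every solution satisfies
$$\|Q(t)\|_2\leq\|Q_I\|_2+C\,\cF(Q_I)^{1/2}|t|.$$
\item[(iii)] If $\alpha=\ac$, let $G(t)=t$. If $\alpha>\ac$, let $G(t)=e^{\gamma t}$, where $\gamma=\gamma(\alpha,\Lambda)>0$ is given by Lemma \ref{mode}. Let $h$ be any positive function with $h(t)/G(t)\to0$ as $t\to+\infty$. Then
$$\lim_{t\to+\infty}\frac{\|Q(t)\|_2}{h(t)}=\infty$$
for a dense set of $Q_I\in\cM_\Lambda$. The data for which the upper limit is infinite form a dense $G_\delta$ subset of $\cM_\Lambda$.
\end{itemize}
\end{theorem}

Thus the linear rate in (ii) is optimal, and for each $\alpha>\ac$ the exponential in \eqref{expbound} cannot be replaced by a subexponential function. From \eqref{aclim} we also obtain the dynamical meaning of the number $4/\pi$.

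\begin{corollary}
Let $\alpha\geq0$ and $n\in\cC$. If $\alpha\leq4/\pi$, all solutions are bounded, whatever the cut-off. If $\alpha>4/\pi$ and $\Lambda$ is large enough, exponentially growing solutions start arbitrarily close to any given state.
\end{corollary}

\begin{remark}
One cannot have growth for all data in (iii), since $Q=0$ is a stationary solution when $n=0$. We do not determine the optimal exponent in \eqref{expbound}, and we make no claim about the limit $\Lambda\to\infty$ of the dynamics.
\end{remark}

The idea behind Theorem \ref{t1} is that the energy need not be coercive to be useful. Whatever its sign, it bounds the Coulomb norm of $\rho_Q$ linearly in terms of $\|Q\|_2$, and the quadratic terms of the equation do not contribute to the derivative of $\|Q\|_2$. For Theorem \ref{t2}\,(iii), we spread a growing linear mode over a very large region of space. It then has a fixed Hilbert-Schmidt norm but a small operator norm, and it can be added to any solution with almost no interaction. Wave packets of unstable modes are a classical tool, see e.g.\ \cite{RT}. The passage from instability near every state to generic unbounded orbits follows the scheme of Hani \cite{Ha}; see also \cite{GG}.

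\section{Proof of Theorem \ref{t1}}\label{s3}

Let $\cB$ be the space of bounded operators $V$ for which $\|V\|_\cB=\|V\|_\infty+\|[V,P^0]\|_2$ is finite. For $q\in\{1,6/5\}$, let $\cX_q\subset\gS_2$ be the Banach space with norm
$$\|X\|_{\cX_q}=\|X^{++}\|_q+\|X^{--}\|_q+\|X^{+-}\|_2+\|X^{-+}\|_2.$$
The space $\cX_1$ is that of $P^0$-trace class operators. The larger space $\cX_{6/5}$ will be needed in Section \ref{s4}. For $q=1$, the density bound in the next lemma is due to Hainzl, Lewin and S\'er\'e \cite[Lemma 1]{HLS3}.

\begin{lemma}\label{estimates}
Let $q\in\{1,6/5\}$.
\begin{itemize}
\item[(a)] We have $\|VX\|_{\cX_q}+\|XV\|_{\cX_q}\leq C\|V\|_\cB\|X\|_{\cX_q}$ and $\|[V,P^0]\|_{\cX_q}\leq C\|V\|_\cB$. If $V\in\cB$ and $X\in\cX_1$, then $\tr_{P^0}(VX)=\tr_{P^0}(XV)$.
\item[(b)] We have $\|R_X\|_2+\|\rho_X\|_{L^2}\leq C\|X\|_2$ and $\|\varphi_\rho\|_\cB\leq C\|\rho\|_\cC$. Moreover $\varphi_\rho$ lies in the closure of $\gS_2$ in $\cB$.
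\item[(c)] We have $\|\rho_X\|_\cC\leq C\|X\|_{\cX_q}$. If $X\in\cX_1$ and $\rho\in\cC$ is real, then $\tr_{P^0}(\varphi_\rho X)=D(\rho,\rho_X)$.
\end{itemize}
\end{lemma}

\begin{proof}
In $(VX)^{++}=V^{++}X^{++}+V^{+-}X^{-+}$, the first term is in $\gS_q$ and the second is in $\gS_1$. The other diagonal blocks are similar, and the off-diagonal ones are Hilbert-Schmidt. This and the cyclicity of the trace, used term by term, give (a).

Hardy's inequality in the variable $x$ gives $\|R_X\|_2\leq2\Lambda\|X\|_2$. The bound on $\|\rho_X\|_{L^2}$ follows from the Cauchy-Schwarz inequality. Next, identify a function $\varphi$ with $\cP_\Lambda\varphi\cP_\Lambda$. We use the Kato-Seiler-Simon inequality $\|f(x)g(-i\nabla)\|_s\leq\|f\|_{L^s}\|g\|_{L^s}$ for $2\leq s<\infty$ \cite[Theorem 4.1]{Si}. With $s=6$ and Sobolev's inequality it bounds $\|\varphi\|_6$ by $C\|\nabla\varphi\|_{L^2}$. The Fourier kernel of $[\varphi,P^0]$ is $(2\pi)^{-3/2}\hat\varphi(p-p')(P^0(p')-P^0(p))$, and $P^0(p)$ is Lipschitz. Hence
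\begin{equation}\label{phi}
\|\varphi\|_6+\|[\varphi,P^0]\|_2\leq C\|\nabla\varphi\|_{L^2},\qquad\varphi\in\dot H^1(\R^3).
\end{equation}
Now $\rho\mapsto\rho\ast|\cdot|^{-1}$ is an isomorphism from $\cC$ onto $\dot H^1$. Functions in $C_c^\infty$ are dense in $\dot H^1$ and define Hilbert-Schmidt operators. This proves (b).

For $\varphi\in C_c^\infty$ we have $\int\varphi\rho_X=\tr(\varphi X)$. Expanding in blocks and using H\"older's inequality and \eqref{phi}, we bound this by $C\|\nabla\varphi\|_{L^2}\|X\|_{\cX_{6/5}}$. Then (c) follows by duality and density.
\end{proof}

For $Q\in\cM_\Lambda$, the relation $(P^0+Q)^2=P^0+Q$ means that
\begin{equation}\label{square}
Q^2=Q^{++}-Q^{--}.
\end{equation}
Therefore $\cM_\Lambda\subset\cX_1\subset\cH_\Lambda$ and, for $Q,Q'\in\cM_\Lambda$,
\begin{equation}\label{equiv}
\|Q-Q'\|_{\cX_1}\leq C(1+\|Q\|_2+\|Q'\|_2)\|Q-Q'\|_2.
\end{equation}
The local theory and the conservation laws follow the plan of \cite{HLSp}, but we carry them out in $\cX_1$.

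\begin{lemma}\label{local}
Problem \eqref{cauchy} has a unique maximal solution of class $C^1$ in $\cX_1$. It depends continuously on $Q_I$, takes its values in $\cM_\Lambda$, and conserves charge and energy. It is global if $\|Q(t)\|_2$ stays bounded on bounded intervals.
\end{lemma}

\begin{proof}
By Lemma \ref{estimates}, $Q\mapsto V_Q$ is a continuous affine map from $\cX_q$ to $\cB$. Hence $F$ is a continuous polynomial of degree two on $\cX_q$, and it is Lipschitz on bounded sets. We apply the Cauchy-Lipschitz theorem to $-iF$ on the self-adjoint elements of $\cX_1$.

Let $U(t)$ be the unitary solution of $i\dot U=D_{Q(t)}U$ with $U(0)=1$. Then $P=P^0+Q$ and $UP(0)U^*$ solve the same linear equation, so they coincide. Thus $Q(t)\in\cM_\Lambda$, and the continuation criterion follows from \eqref{equiv}.

By Lemma \ref{estimates}\,(a), $\tr_{P^0}F(Q)=0$, so the charge is constant. Let $X=[D_Q,P]=i\dot Q\in\cX_1$. Since $P$ is a projector, $X=[[X,P],P]$. Using Lemma \ref{estimates}\,(c), and then (a) with $D_Q,P\in\cB$, we find
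$$i\frac d{dt}\cE(Q)=\tr_{P^0}(D_QX)=\tr_{P^0}\big([P,D_Q][X,P]\big)=-\tr(X^2P-XPX)=0.\qedhere$$
\end{proof}

By \eqref{square}, a curve in $\cM_\Lambda$ which is $C^1$ in $\gS_2$ is $C^1$ in $\cX_1$. Uniqueness therefore holds in the class stated in Theorem \ref{t1}, and it only remains to prove the a priori bound.

\begin{lemma}\label{apriori}
Inequality \eqref{expbound} holds on the maximal interval of existence.
\end{lemma}

\begin{proof}
Define a bounded self-adjoint operator $H$ on the Hilbert space $\gS_2$ by
$$H(X)=|D^0|X+X|D^0|-\alpha R_X.$$
By \eqref{square}, $\tr_{P^0}(D^0Q)=\tr(|D^0|Q^2)$ on $\cM_\Lambda$. Conservation of energy thus reads
\begin{equation}\label{energy}
\tfrac12\tr\big(QH(Q)\big)+\frac\alpha2\|\rho_Q-n\|_\cC^2=\cF(Q_I).
\end{equation}
For either sign of $\alpha$, this gives $\alpha^2\|\rho_Q-n\|_\cC^2\leq C(|\cF(Q_I)|+\|Q\|_2^2)$. On the other hand $\tr(Q[D_Q,Q])=0$, so that
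\begin{equation}\label{number}
\frac d{dt}\|Q\|_2^2=-2i\tr\big(Q[V_Q,P^0]\big).
\end{equation}
By Lemma \ref{estimates}\,(b), the modulus of the right side is at most
$$C\|Q\|_2\big(|\alpha|\,\|\rho_Q-n\|_\cC+\|Q\|_2\big)\leq C\big(|\cF(Q_I)|+\|Q\|_2^2\big).$$
Gronwall's lemma ends the proof of the lemma, and of Theorem \ref{t1}.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s4}

\subsection{The upper bounds}
As in \cite{BBHS}, we estimate the exchange term by freezing $y$ and applying \eqref{defac} to the columns of $Q(\cdot+y,y)$. For $\alpha\geq0$ and any self-adjoint $Q\in\gS_2$, this gives
$$\tfrac12\tr\big(QH(Q)\big)\geq(1-\alpha/\ac)\tr(|D^0|Q^2).$$
Since $|D^0|\geq1$, assertion (i) follows from \eqref{energy}.

If $\alpha=\ac$, then $H\geq0$ on self-adjoint operators. Hence $\|H(Q)\|_2^2\leq C\tr(QH(Q))$, and \eqref{energy} yields
$$\|H(Q)\|_2^2+\|\rho_Q-n\|_\cC^2\leq C\cF(Q_I).$$
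Write $V_Q=\alpha\varphi_{\rho_Q-n}+H(Q)-(|D^0|Q+Q|D^0|)$. The last term does not contribute to \eqref{number}, because
$$\tr\big(Q\big[|D^0|Q+Q|D^0|,P^0\big]\big)=\tr\big(P^0[Q^2,|D^0|]\big)=0.$$
Therefore $|\frac d{dt}\|Q\|_2^2|\leq C\cF(Q_I)^{1/2}\|Q\|_2$, which proves (ii).

\subsection{The linearized equation}
Let $\gh$ be the $L^2$ space of $4\times4$ matrix-valued functions on $B(0,\Lambda)$. Let $W$ be the compact operator on $\gh$ with scalar kernel $(2\pi^2)^{-1}|p-p'|^{-2}$. In the notation \eqref{fibers}, $(R_X)_k=1_{\Omega_k}WX_k$.

For perturbations with zero density, the linearization at $Q=0$, $n=0$ is
\begin{equation}\label{lin}
i\dot Y=[D^0,Y]-\alpha[R_Y,P^0].
\end{equation}
Fix $k_0=(0,0,\kappa)$ with $0\leq\kappa<2\Lambda$, and let $D_\pm,E_\pm,\omega_\pm$ be the values of $D^0,E,\omega$ at $p\pm k_0/2$. In the fiber $k_0$, the equation and the condition of being off-diagonal become
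\begin{equation}\label{fibereq}
i\dot y=D_+y-yD_-+\frac\alpha2\big((Wy)\omega_--\omega_+Wy\big),\qquad\omega_+y=-y\omega_-\qquad\text{on }\Omega_{k_0}.
\end{equation}
The matrix $\Gamma=\alpha_1\alpha_2\alpha_3\beta$ is a Hermitian involution which anticommutes with the four Dirac matrices. Its product with at most three of them is traceless. Our aim is the following statement.

\begin{lemma}\label{mode}
Let $\alpha\geq\ac$. There exist $\kappa\in[0,2\Lambda)$ and a solution $y\in C^1(\R,\gh)$ of \eqref{fibereq}, supported in $\Omega_{k_0}$ and with $\Tr y=0$, with the following properties.
\begin{itemize}
\item[(a)] If $\alpha>\ac$, then $\kappa>0$ and $\|y(t)\|=e^{\gamma t}$ for some $\gamma>0$.
\item[(b)] If $\alpha=\ac$, then $\kappa=0$, $y(t,p)\in\operatorname{span}\{\Gamma,\Gamma\omega(p)\}$ and $\|y(t)\|^2=1+\nu t^2$ for some $\nu>0$.
\end{itemize}
\end{lemma}

We begin by reducing \eqref{fibereq} to a system with two components. With $y=\Gamma u$ it takes the form
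\begin{equation}\label{ueq}
i\dot u=-\omega_+(Tu-\alpha\Pi Wu),\qquad\Pi u=u,
\end{equation}
where $T=E_++E_-$ and $\Pi u=\frac12(u+\omega_+u\,\omega_-)$. The map $\Pi$ is an orthogonal projection at each point $p$.

Write $p=(r\cos\phi,r\sin\phi,z)$ and set
$$\alpha_\perp=\alpha_1\cos\phi+\alpha_2\sin\phi,\quad M=\beta+r\alpha_\perp,\quad N=r\beta-\alpha_\perp,\quad\mu=\sqrt{1+r^2}.$$
The matrices $M,N,\alpha_3$ anticommute, $M^2=N^2=\mu^2$, and $D_\pm=M+(z\pm\kappa/2)\alpha_3$. Define $\xi\in\R$ and $\eta\geq0$ by $z\pm\kappa/2=\mu\sinh(\xi\pm\eta)$, and put
$$c=\cosh\eta,\qquad s=\sinh\eta,\qquad\eps=\mu\cosh\xi,\qquad\zeta=\mu\sinh\xi.$$
Then
\begin{equation}\label{kin}
\eps^2=1+r^2+\zeta^2,\qquad z=c\zeta,\qquad\eps s=\kappa/2,\qquad E_\pm=c\eps\pm s\zeta.
\end{equation}
Consider the four matrices
\begin{align*}
A_1&=\eps+s\,\alpha_3M,&A_2&=c\,\alpha_3N-\zeta\,\alpha_\perp\beta,\\
B_1&=c\,M+\zeta\,\alpha_3,&B_2&=s\,N-\eps\,\alpha_3\alpha_\perp\beta.
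\end{align*}
From \eqref{kin} we get $D_+B_1=E_+A_1$ and $B_1D_-=E_-A_1$. Moreover $A_2=-IB_1$ and $B_2=-IA_1$, where $I=\alpha_3\alpha_\perp\beta$ commutes with $D_\pm$. Hence
\begin{equation}\label{AB}
\omega_+A_j=A_j\omega_-=B_j,\qquad\omega_+B_j=B_j\omega_-=A_j.
\end{equation}
The four matrices are orthogonal for the scalar product $\frac14\Tr(X^*Y)$, and each has squared norm $E_+E_-$. They belong to the eight-dimensional algebra $\cA_\phi$ generated by $\alpha_3,\alpha_\perp,\beta$. The projection $\Pi$ acts on $\cA_\phi$, and left multiplication by $N$ exchanges its range and its kernel. So $A_1,A_2,B_1,B_2$ form a basis of $\Pi\cA_\phi$.

Primes will refer to a second point $p'$. Define $d\geq0$ and $\tau$ by
\begin{equation}\label{deftau}
\cosh d=\frac{r^2+r'^2+(z-z')^2}{2rr'},\qquad\tau=e^{-d}.
\end{equation}
Then $|p-p'|^2=2rr'(\cosh d-\cos(\phi-\phi'))$, and the Fourier series of the Poisson kernel gives
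\begin{equation}\label{poisson}
\int_0^{2\pi}\frac{e^{\pm i\phi'}\,d\phi'}{|p-p'|^2}=\tau\,e^{\pm i\phi}\int_0^{2\pi}\frac{d\phi'}{|p-p'|^2}.
\end{equation}
It follows that $W$ maps a monomial in $\alpha_3,\alpha_\perp,\beta$, with a coefficient depending only on $(r,z)$, to the same monomial with another such coefficient.

On axially symmetric functions in $L^2(\Omega_{k_0},\C^2)$, define two isometries into $\gh$ by
$$J_+a=\frac{a_1A_1+a_2A_2}{2\sqrt{E_+E_-}},\qquad J_-b=\frac{b_1B_1+b_2B_2}{2\sqrt{E_+E_-}}.$$
The $A_j$ contain only monomials of even degree and the $B_j$ only monomials of odd degree. Therefore $\Pi W$, restricted to $\Omega_{k_0}$, preserves the range of $J_+$ and that of $J_-$. By \eqref{AB}, $u=J_+a+iJ_-b$ solves \eqref{ueq} as soon as
\begin{equation}\label{ab}
\dot a=-L_-b,\qquad\dot b=L_+a,
\end{equation}
where
$$L_\pm=T^{1/2}(1-\alpha K_\pm)T^{1/2},\qquad K_\pm=T^{-1/2}J_\pm^*WJ_\pm T^{-1/2}.$$
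For such $u$ we automatically have $\Tr(\Gamma u)=0$.

To compute the kernels of the compact self-adjoint operators $K_\pm$, we take the scalar products of $A_i$ with $A_j'$ and of $B_i$ with $B_j'$. By \eqref{poisson} we may then replace $\cos(\phi-\phi')$ by $\tau$. The result is
\begin{equation}\label{kernel}
K_\pm(p,p')=\frac{w(p)w(p')}{2\pi^2|p-p'|^2}\,\cK_\pm(p,p'),\qquad w=(TE_+E_-)^{-1/2},
\end{equation}
with
\begin{align*}
\cK_+&=\begin{pmatrix}ss'(1+\tau rr')+\eps\eps'&sc'(r'-\tau r)\\ cs'(r-\tau r')&cc'(rr'+\tau)+\tau\zeta\zeta'\end{pmatrix},\\
\cK_-&=\begin{pmatrix}cc'(1+\tau rr')+\zeta\zeta'&cs'(r'-\tau r)\\ sc'(r-\tau r')&ss'(rr'+\tau)+\tau\eps\eps'\end{pmatrix}.
\end{align*}
Let $\lambda_\pm(\kappa)$ be the largest eigenvalue of $K_\pm$. The next lemma is the heart of the proof.

\begin{lemma}\label{key}
For every $0\leq\kappa<2\Lambda$, we have $\lambda_-(\kappa)<\lambda_+(\kappa)$.
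\end{lemma}

\begin{proof}
The entries of $\cK_+-\cK_-$ are not all non-negative. We shall find a cone on which this difference is nevertheless positive, and which contains the relevant eigenvector.

\medskip\noindent\emph{Step 1: two bounds on $\tau$.}
Since $2\cosh d\geq r/r'+r'/r$, we have
\begin{equation}\label{tau1}
\tau\leq\min(r/r',r'/r),
\end{equation}
with strict inequality when $z\neq z'$. The number $d$ is the hyperbolic distance in the half-plane $\{r>0\}$. It is invariant under the inversion with center $(0,z_0)$, which replaces $r$ by $r/(r^2+(z-z_0)^2)$. Given $\sigma\geq0$, choose $z_0$ with $|z'-z_0|=\sigma$ and $|z-z_0|=\sigma+|z-z'|$. Applying \eqref{tau1} after the inversion, we get
\begin{equation}\label{tau2}
\tau r'\big(r^2+(\sigma+|z-z'|)^2\big)\leq r\,(r'^2+\sigma^2).
\end{equation}

Let $\widetilde\cK$ be the matrix $\cK_-$ with $\zeta\zeta'$ replaced by $|\zeta\zeta'|$, and let $\widetilde K$ be the compact self-adjoint operator associated with it by \eqref{kernel}. By \eqref{tau1}, the entries of $\widetilde\cK$ are non-negative and dominate the moduli of those of $\cK_-$. Hence $\|\widetilde K\|$ is an eigenvalue of $\widetilde K$, and
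\begin{equation}\label{dom}
\lambda_-(\kappa)\leq\|\widetilde K\|.
\end{equation}

\medskip\noindent\emph{Step 2: an invariant cone.}
Put $\theta=\tanh(\eta/2)=s/(c+1)$ and
$$\gC(p)=\{(f,g)\in\R^2\ |\ g\geq0,\ rf\geq\theta g\}.$$
We claim that $\widetilde\cK(p,p')$ maps $\gC(p')$ into $\gC(p)$. For $\kappa=0$ the cones are the positive quadrant and this is clear, so let $\kappa>0$. The cone $\gC(p')$ is generated by $(1,0)$ and $(\theta',r')$. Their images have non-negative components, so we only have to compute $rf-\theta g$ on each image. For the first generator, using $\theta s=c-1$, we get
$$r\big(cc'(1+\tau rr')+|\zeta\zeta'|\big)-(c-1)c'(r-\tau r')\geq0.$$
For the second one we also use $s'=\theta'(c'+1)$ and $\theta\eps(c+1)=\kappa/2=\theta'\eps'(c'+1)$. We obtain $\theta'(r\Phi-\tau r'\Psi)$, where
$$\Phi=c'+(c'+1)r'^2+|\zeta\zeta'|,\qquad\Psi=cr^2+c-1+\frac{c'+1}{c+1}\,\eps'^2.$$
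It remains to show that $\tau r'\Psi\leq r\Phi$. Replacing $z,z'$ by $|z|,|z'|$ leaves $\Phi$ and $\Psi\geq0$ unchanged and does not decrease $\tau$. We may thus assume $z,z'\geq0$.

Introduce
$$\ell=\frac{c(c'+1)}{c+c'},\qquad\bar\zeta=\frac{(c-1)\zeta+(c'+1)\zeta'}{c+c'}\geq0.$$
Eliminating $r^2$ and $r'^2$ by means of \eqref{kin}, we find
\begin{align*}
\Phi-\Psi-\ell(r'^2-r^2)&=\frac{c\,(\eps'^2s'^2-\eps^2s^2)}{(c+1)(c+c')}+\frac{c(c-1)\zeta^2-c'(c'+1)\zeta'^2}{c+c'}+\zeta\zeta'\\
&=\bar\zeta\,(c\zeta-c'\zeta')=\bar\zeta\,(z-z'),
\end{align*}
because $\eps s=\eps's'$. Since $\ell\leq c'+1$, we can write $\Phi=\ell(r'^2+\sigma^2)$ with $\sigma\geq0$ and $\ell\sigma^2\geq\zeta\zeta'$. Then
$$\Psi=\ell(r^2+\sigma^2)+\bar\zeta\,(z'-z).$$
By \eqref{tau2}, it is enough to check that $\Psi\leq\ell(r^2+(\sigma+|z-z'|)^2)$. This is obvious if $z'\leq z$. If $z'>z$, it amounts to $\bar\zeta\leq2\ell\sigma+\ell(z'-z)$. To see the latter, let
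$$\vartheta=\frac{\ell}{cc'}=\frac{c'+1}{c'(c+c')}\leq\min(1,\ell).$$
We have $\ell\sigma\geq\sqrt{\ell\zeta\zeta'}=\sqrt{\vartheta zz'}\geq\vartheta z$, and so
$$\bar\zeta=\frac{c-1}{c(c+c')}\,z+\vartheta z'\leq\vartheta(z+z')=2\vartheta z+\vartheta(z'-z)\leq2\ell\sigma+\ell(z'-z).$$
This proves the claim.

The axially symmetric $L^2$ functions with $v(p)\in\gC(p)$ almost everywhere form a closed convex cone. It is invariant under $\widetilde K$ and spans a dense subspace. We now use the usual Krein-Rutman argument. Choose $v_0$ in the cone with a non-zero projection $v$ on the top eigenspace of $\widetilde K$. Then $2^{-j}(1+\widetilde K/\|\widetilde K\|)^jv_0\to v$, so the eigenvector $v=(f,g)$ belongs to the cone.

\medskip\noindent\emph{Step 3: comparison on the cone.}
The entries of $\Delta=\cK_+-\widetilde\cK$ are
\begin{align*}
\Delta_{11}&=\eps\eps'-|\zeta\zeta'|-(1+\tau rr')\cosh(\eta-\eta'),&\Delta_{12}&=(r'-\tau r)\sinh(\eta-\eta'),\\
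\Delta_{22}&=(rr'+\tau)\cosh(\eta-\eta')-\tau(\eps\eps'-\zeta\zeta'),&\Delta_{21}&=(r-\tau r')\sinh(\eta'-\eta).
\end{align*}
We start with $\Delta_{22}$. By convexity of $\cosh$,
\begin{align*}
\eps\eps'-\zeta\zeta'=\mu\mu'\cosh(\xi-\xi')&\leq\frac12\sum_\pm\mu\mu'\cosh\big((\xi\pm\eta)-(\xi'\pm\eta')\big)\\
&=\frac12\sum_\pm\Big(E_\pm E'_\pm-\big(z\pm\tfrac\kappa2\big)\big(z'\pm\tfrac\kappa2\big)\Big)\\
&\leq\frac12\big(\mu^2+\mu'^2+(z-z')^2\big)=1+rr'\cosh d,
\end{align*}
where we used $2E_\pm E_\pm'\leq E_\pm^2+E_\pm'^2$. Consequently
\begin{equation}\label{d22}
\Delta_{22}\geq rr'(1-\tau\cosh d)=\tfrac12rr'(1-\tau^2)>0\qquad\text{for }d>0.
\end{equation}

Next let $x=\eps/\eps'$. If $\kappa>0$, then $x=\sinh\eta'/\sinh\eta$, so that $|\log x|\geq|\eta-\eta'|$. If $\kappa=0$, then $\eta=\eta'=0$. In both cases $2\cosh(\eta-\eta')\leq x+1/x$. Also $2\eps\eps'=\eps^2/x+x\eps'^2$ and $2|\zeta\zeta'|\leq\zeta^2/x+x\zeta'^2$. With \eqref{kin}, these three facts give
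\begin{equation}\label{d11}
\Delta_{11}\geq\frac{xr'}2(r'-\tau r)+\frac r{2x}(r-\tau r'),
\end{equation}
which is positive when $z\neq z'$. It follows that
\begin{multline*}
v(p)\cdot\Delta\,v(p')\geq(r'-\tau r)f\Big(\frac x2r'f'-g'\sinh(\eta'-\eta)\Big)\\
+(r-\tau r')f'\Big(\frac1{2x}rf-g\sinh(\eta-\eta')\Big)+\Delta_{22}\,gg'.
\end{multline*}
The two large brackets are non-negative. This is clear for $\kappa=0$. For $\kappa>0$ we use $r'f'\geq\theta'g'$ and
$$\frac{x\theta'}2=\frac{\cosh\eta'-1}{2\sinh\eta}\geq\frac{\cosh\eta'-\cosh(\eta'-2\eta)}{2\sinh\eta}=\sinh(\eta'-\eta)$$
for the first bracket, and the second is symmetric to it.

We conclude that $\langle v,(K_+-\widetilde K)v\rangle>0$. Strict positivity comes from \eqref{d22} if $g\not\equiv0$, and from \eqref{d11} if $g\equiv0$. Hence $\lambda_+(\kappa)>\|\widetilde K\|$, and \eqref{dom} finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{mode}]
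Extend $J_\pm T^{-1/2}$ by zero outside $\Omega_{k_0}$. These are uniformly bounded multiplication operators which, together with their adjoints, are strongly continuous in $\kappa$. Since $W$ is compact, the functions $\lambda_\pm$ are continuous on $[0,2\Lambda]$, and they vanish at $2\Lambda$.

For $\kappa=0$ we have $s=0$, $T=2E$, $A_1=E$ and $B_1=D^0(p)$. The matrices $\cK_\pm$ are diagonal, and $K_+$ acts on the first component as $(2E)^{-1/2}W(2E)^{-1/2}$. By \eqref{defac}, the norm of this scalar operator on $L^2(B(0,\Lambda))$ is $1/\ac$. Its kernel is positive, so its top eigenfunction is unique and therefore radial. As $J_+$ is an isometry, we also have $\|K_+\|\leq1/\ac$. Thus $\lambda_+(0)=1/\ac$.

Suppose first that $\alpha=\ac$, and take $\kappa=0$. Then $L_+$ has a non-zero null vector $a_0$ with vanishing second component. By Lemma \ref{key}, $L_-$ is positive and invertible. The functions $a(t)=ta_0$ and $b(t)=-L_-^{-1}a_0$ solve \eqref{ab}, and both have vanishing second component. After normalization this gives (b).

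Suppose now that $\alpha>\ac$. Let $\kappa_*=\sup\{\kappa\ |\ \alpha\lambda_+(\kappa)>1\}$. Then $0<\kappa_*<2\Lambda$ and $\alpha\lambda_+(\kappa_*)=1$, so $\alpha\lambda_-(\kappa_*)<1$ by Lemma \ref{key}. We can therefore find $\kappa>0$ close to $\kappa_*$ such that
$$\alpha\lambda_-(\kappa)<1<\alpha\lambda_+(\kappa).$$
For this $\kappa$, the operator $L_-$ is positive and invertible, while $L_+$ is not non-negative. The operator $L_-^{1/2}L_+L_-^{1/2}$ is then not non-negative either, and it is a compact perturbation of a positive operator. So it has an eigenvalue $-\gamma^2<0$, with an eigenvector $v$. The functions
$$a(t)=e^{\gamma t}L_-^{1/2}v,\qquad b(t)=-\gamma e^{\gamma t}L_-^{-1/2}v$$
solve \eqref{ab}, which gives (a).
\end{proof}

\subsection{From the linear mode to growing solutions}
From now on $\alpha\geq\ac$, and $y$ is given by Lemma \ref{mode}. Note that $\|y(0)\|=1$. The mode lives in a single fiber, so we first turn it into Hilbert-Schmidt operators.

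\begin{lemma}\label{packet}
There are self-adjoint off-diagonal $Y_j\in C^1(\R,\gS_2)$ such that, as $j\to\infty$ and locally uniformly in $t$,
\begin{gather}
\|Y_j(t)\|_2\to\|y(t)\|,\qquad\|Y_j\|_\infty+\|R_{Y_j}\|_\infty+\|\rho_{Y_j}\|_\cC\to0,\label{small}\\
\big\|i\dot Y_j-[D^0,Y_j]+\alpha[R_{Y_j},P^0]\big\|_2\to0.\label{approx}
\end{gather}
\end{lemma}

\begin{proof}
Let $O_j$ be the ball of radius $1/j$ centered at $(0,0,\kappa+2/j)$, and let $\chi_j=|O_j|^{-1/2}1_{O_j}$. For $v\in\gh$, let $\cT_jv$ be the operator with fibers $\chi_j(k)1_{\Omega_k}v$. Then $\|\cT_jv\|_2\leq\|v\|$ and $\|\cT_jv\|_2\to\|1_{\Omega_{k_0}}v\|$. Schur's test gives $\|\cT_jv\|_\infty\leq|O_j|^{1/2}\|v\|_{L^\infty}$. By density, $\|\cT_jv\|_\infty\to0$ for every $v\in\gh$.

As $k\to k_0$, the functions $1_{\Omega_k}$, $D^0(p\pm k/2)$ and $\omega(p\pm k/2)$ converge boundedly almost everywhere. Let $Z_j(t)$ be the off-diagonal part of $\cT_jy(t)$. By dominated convergence and \eqref{fibereq}, the operators
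$$Z_j-\cT_jy,\qquad R_{Z_j}-\cT_jWy,\qquad i\dot Z_j-[D^0,Z_j]+\alpha[R_{Z_j},P^0]$$
tend to zero in $\gS_2$. All these limits are locally uniform in $t$, since $y(t)$ and $\dot y(t)$ stay in compact subsets of $\gh$.

We turn to the density. If $\kappa>0$, then $|k|\geq\kappa$ on $O_j$ and $\rho_{\cT_jy}=0$. Hence $\|\rho_{Z_j}\|_\cC\leq C\kappa^{-1}\|Z_j-\cT_jy\|_2\to0$. If $\kappa=0$, the fibers of $Z_j$ are multiples of $y-\omega(p+k/2)\,y\,\omega(p-k/2)$. By Lemma \ref{mode}\,(b), this is $\Gamma$ times a combination of products of at most three Dirac matrices, so $\rho_{Z_j}=0$.

Finally set $Y_j=(Z_j+Z_j^*)/\sqrt2$. The two terms are orthogonal because $O_j$ and $-O_j$ are disjoint, and equation \eqref{lin} is invariant under taking adjoints.
\end{proof}

We now superpose these wave packets on an arbitrary solution.

\begin{lemma}\label{add}
Let $Q$ be a solution of \eqref{cauchy} and let $\delta>0$. There are solutions $Q_j$ with values in $\cM_\Lambda$ such that $\|Q_j(0)-Q(0)\|_2\to\delta$ and
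$$\|Q_j(t)\|_2^2\to\|Q(t)\|_2^2+\delta^2\|y(t)\|^2\qquad\text{locally uniformly in }t.$$
\end{lemma}

\begin{proof}
Replace $Y_j$ by $\delta Y_j$, and fix a compact time interval containing $0$. On it, $Y_j$ is bounded in $\gS_2$ and, being off-diagonal, in $\cX_{6/5}$. By \eqref{small} and interpolation, $\|Y_j\|_3+\|R_{Y_j}\|_3\to0$. We shall repeatedly use H\"older's inequality $\|AB\|_{6/5}\leq\|A\|_2\|B\|_3$ and the inclusion $\gS_{6/5}\subset\cX_{6/5}$.

Let $S_j=[Y_j(0),P^0]$. This operator is skew-adjoint, $[S_j,P^0]=Y_j(0)$, and $S_j$ is bounded in $\gS_2$ and tends to zero in $\gS_3$. With $P_I=P^0+Q(0)$, let $Q_j$ be the solution with initial datum
$$Q_j(0)=e^{S_j}P_Ie^{-S_j}-P^0\in\cM_\Lambda.$$
Expanding the exponentials, we see that $Q_j(0)-Q(0)-Y_j(0)$ is the sum of $[S_j,Q(0)]$ and of terms with at least two factors $S_j$. It therefore tends to zero in $\gS_{6/5}$.

Next we check that $Q+Y_j$ is an approximate solution in $\cX_{6/5}$. We have
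\begin{multline*}
F(Q+Y_j)-i\frac d{dt}(Q+Y_j)=\Big([D^0,Y_j]-\alpha[R_{Y_j},P^0]-i\dot Y_j\Big)\\
+\alpha[\varphi_{\rho_{Y_j}},P^0+Q+Y_j]-\alpha[R_{Y_j},Q+Y_j]+[V_Q,Y_j].
\end{multline*}
The first term is off-diagonal and tends to zero by \eqref{approx}. The second tends to zero by \eqref{small} and Lemma \ref{estimates}, and the third by H\"older's inequality. For the last one, observe that the maps $V\mapsto[V,Y_j(t)]$ are uniformly bounded from $\cB$ to $\cX_{6/5}$, and that they tend to zero at each $V\in\gS_2$. By Lemma \ref{estimates}\,(b), the operators $V_{Q(t)}$ form a compact subset of the closure of $\gS_2$ in $\cB$. So the last term also tends to zero, uniformly in $t$.

By Theorem \ref{t1} and \eqref{equiv}, the $Q_j$ are uniformly bounded in $\cX_{6/5}$ on our interval. Since $F$ is Lipschitz on bounded sets of this space, Gronwall's lemma gives $Q_j-Q-Y_j\to0$ in $\cX_{6/5}$, hence in $\gS_2$, uniformly in $t$. Finally $\tr(Q(t)Y_j(t))\to0$ uniformly, because $Q(t)$ stays in a compact subset of $\gS_2$ while $Y_j$ is bounded in $\gS_2$ and tends to zero in operator norm. The lemma follows from \eqref{small}.
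\end{proof}

We can now prove assertion (iii). Let $Q^{(0)}$ be any solution, let $\delta>0$, and put $\delta_m=2^{-m}\delta$ for $m\geq1$. By Lemma \ref{mode}, $h(t)/\|y(t)\|\to0$. We may thus choose times $0<t_1<t_2<\cdots$ tending to infinity such that
$$\delta_m\|y(t)\|\geq m\,h(t)\qquad\text{for all }t\geq t_m.$$
Using Lemma \ref{add}, we construct solutions $Q^{(m)}$ inductively, with
\begin{gather*}
\|Q^{(m)}(0)-Q^{(m-1)}(0)\|_2\leq2\delta_m,\\
\|Q^{(m)}(t)\|_2^2\geq\|Q^{(m-1)}(t)\|_2^2+\tfrac14\delta_m^2\|y(t)\|^2\qquad\text{for }0\leq t\leq t_{m+1}.
\end{gather*}
The initial data converge to some $Q_I\in\cM_\Lambda$ with $\|Q_I-Q^{(0)}(0)\|_2\leq2\delta$. By Theorem \ref{t1}, $Q^{(l)}(t)$ converges to the corresponding solution $Q(t)$ for every $t$. If $t_m\leq t\leq t_{m+1}$, the norms $\|Q^{(l)}(t)\|_2$ increase with $l\geq m$, and so
$$\|Q(t)\|_2\geq\|Q^{(m)}(t)\|_2\geq\tfrac12\delta_m\|y(t)\|\geq\tfrac m2\,h(t).$$
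Hence $\|Q(t)\|_2/h(t)\to\infty$. Since $Q^{(0)}$ and $\delta$ were arbitrary, such data are dense. They are contained in
$$\Big\{Q_I\ \Big|\ \limsup_{t\to+\infty}\frac{\|Q(t)\|_2}{h(t)}=\infty\Big\}=\bigcap_{m\geq1}\bigcup_{t\geq m}\big\{Q_I\ |\ \|Q(t)\|_2>m\,h(t)\big\},$$
which is a $G_\delta$ set by the continuity of the flow. This completes the proof of Theorem \ref{t2}.\qed

\end{document}
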